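\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}

\title{The growth of Gy\'arf\'as's function\\ for generalized split graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(p,q)$-split if its vertices can be divided into a part with independence number at most $p$ and a part with clique number at most $q$. Gy\'arf\'as proved that only finitely many graphs are minimal with respect to not being $(p,q)$-split, and he introduced the largest order $f(p,q)$ of such a graph. For $p=q$ the known lower bound on this function is exponential in $p$, while the known upper bounds are doubly exponential.

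We show that the second rate is the true one. Let $r$ be the Ramsey number $R(p+1,q+1)$ minus one. We construct minimal graphs with at least $(pq/10^4)^{\lfloor r/2\rfloor}$ vertices, by arranging the Euler tours of a digraph derived from an extremal Ramsey graph into a tree of forced moves. It follows that $\log f(p,q)$ has order $r\log(p+q)$ for all $p$ and $q$, and that $\log f(p,p)\sim r\log p$. The result extends to uniform hypergraphs and to any number of colors.
\end{abstract}

\section{Introduction}
\label{Introduction}

Let $p\ge q\ge 1$ be integers. A graph is called \emph{$(p,q)$-split} if its vertex set can be partitioned into two sets $A$ and $B$, possibly empty, such that
\begin{quote}
\begin{enumerate}[label=({\it\roman*})]
\item $A$ contains no independent set of $p+1$ vertices, and
\item $B$ contains no clique of $q+1$ vertices.
\end{enumerate}
\end{quote}
Taking complements interchanges $p$ and $q$, so the assumption $p\ge q$ costs nothing. A graph is \emph{$(p,q)$-split critical} if it is not $(p,q)$-split, but all of its proper induced subgraphs are. The case $p=q=1$ is that of ordinary split graphs, where the critical graphs are $2K_2$, $C_4$ and $C_5$ by a theorem of F\"oldes and Hammer \cite{FH}. Gy\'arf\'as \cite{Gyarfas} proved that the list of critical graphs is finite for every $p$ and $q$, and he began the study of the following problem.

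\begin{problem}\label{TheProblem}
Determine the growth of $f(p,q)$, the maximum order of a $(p,q)$-split critical graph.
\end{problem}

Gy\'arf\'as obtained large critical graphs from Ramsey graphs. Let $G$ be a graph on $R(p+2,q+2)-1$ vertices with no independent set of size $p+2$ and no clique of size $q+2$. For each vertex $v$, the non-neighbors and the neighbors of $v$ show that $G-v$ is $(p,q)$-split. If $G$ itself had a suitable partition $A\cup B$, then adding a vertex with neighborhood $B$ would contradict the definition of the Ramsey number. Hence
$$f(p,q)\ge R(p+2,q+2)-1.$$
To our knowledge, no construction growing faster than exponentially in $p+q$ has been given.

The upper bounds are far larger. The one in \cite{Gyarfas} comes from the Erd\H{o}s--Rado theorem on $\Delta$-systems, which K\'ezdy, Snevily and Wang \cite{KSW} had applied to a related question on permutations. Chudnovsky and Seymour \cite{CS} proved that $f(p,p)\le (p+1)^{2^{2p+1}}$. Put
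$$r=R(p+1,q+1)-1.$$
The best bound that we know of, $f(p,q)\le (4p)^{r+1}$ for $p\ge 2$, follows directly from a lemma of W\"arn \cite[Section 6]{Warn}, which refines an argument of Feder and Hell \cite{FederHell}. Thus $f(p,p)$ was known to lie between an exponential and a doubly exponential function of $p$.

We prove that the upper bound has the right form. The graph case of our main result (Theorem \ref{maintheorem}) reads
\begin{equation}\label{GraphBounds}
\left(\frac{pq}{10^4}\right)^{\lfloor r/2\rfloor}\le f(p,q)\le (4p+4)^{r+2}.
\end{equation}
The new part is the lower bound. For $p=q\ge 100$ it gives $f(p,p)\ge (p/100)^{r-1}$, which matches the upper bound apart from a constant factor in the base. Since $r$ is exponential in $p$ in this case \cite{Erdos,ES}, the function $f(p,p)$ is doubly exponential. The construction also shows that the number $g(p,q)$ of non-isomorphic $(p,q)$-split critical graphs is triply exponential on the diagonal.

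\begin{theorem}\label{GraphTheorem}
As $p\to\infty$, uniformly for $1\le q\le p$,
\begin{enumerate}[label=(\alph*)]
\item $\left(\tfrac12-o(1)\right)r\log (pq)\le \log f(p,q)\le (1+o(1))\,r\log p$,
\item $(1-o(1))\,r\log (pq)\le \log\log g(p,q)\le (2+o(1))\,r\log p$.
\end{enumerate}
In particular, $\log f(p,q)=\Theta(r\log(p+q))$ for all $p$ and $q$, and $\log f(p,q)\sim r\log p$ whenever $\log q\sim\log p$.
\end{theorem}

This answers Problem \ref{TheProblem} on the logarithmic scale. The Ramsey number cannot be removed from the answer without being determined, because $R(p+1,p+1)\sim \log f(p,p)/\log p$. We leave open the constant in the base on the diagonal. We also leave open the leading constant of $\log f(p,q)$ when $q$ is much smaller than $p$, where the bounds in (a) differ by a factor of at most $2+o(1)$.

Gy\'arf\'as, K\'ezdy and Lehel \cite{GKL} extended the finiteness theorem to several colors and to uniform hypergraphs. Our proofs are just as short in that setting, so we give them there. Section \ref{Splittings} fixes the notation and adapts W\"arn's upper bound. Section \ref{Padding} shows that additional vertices can forbid a given independent set from lying in $A$, or a given clique from lying in $B$, with no other effect.

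In Section \ref{Tree} such prohibitions are placed along a rooted tree, so that moving a vertex out of its usual part forces one of its children to move as well. The vertices of the tree are labeled by those of an extremal Ramsey graph, with no label repeated on a path from the root. This labeling makes every leaf indispensable.

It remains to find a labeled tree with many leaves, although almost nothing is known about the structure of extremal Ramsey graphs. In Section \ref{Rows} we partition such a graph twice, once into independent sets and once into cliques, allowing arbitrary pairs as parts. Section \ref{Euler} combines the two partitions into a digraph whose Euler tours are the paths of the tree, and counts the tours by the BEST theorem (Theorem \ref{BEST}). Theorems \ref{maintheorem} and \ref{GraphTheorem} are deduced in Section \ref{Main}.

\section{Colorings and splittings}
\label{Splittings}

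Fix integers $k\ge 2$ and $t\ge 2$, and a vector $\ba=(a_1,\ldots,a_t)$ of integers with $a_i\ge k-1$ for all $i$. Write $[t]=\{1,\ldots,t\}$ and $a=\max_i a_i$. A \emph{coloring} of a finite set $V$ of vertices assigns a color from $[t]$ to every $k$-subset of $V$. A subset of $V$ is \emph{$i$-free} if none of its $k$-subsets has color $i$. In particular, a set with fewer than $k$ elements is $i$-free for every $i$.

\begin{definition}
Let $V$ be a colored set. A \emph{violation} of a map $z:V\to[t]$ is an $i$-free subset of $z^{-1}(i)$ with $a_i+1$ elements, for some $i$. A map with no violation is a \emph{splitting}. The coloring is \emph{critical} if $V$ has no splitting, but $V-v$ has one for every $v\in V$. The maximum order of a critical coloring is denoted $f_k(\ba)$.
\end{definition}

For $k=t=2$, give the edges of a graph color $1$ and the non-edges color $2$. The $1$-free sets are then the independent sets, the $2$-free sets are the cliques, and $f_2(p,q)=f(p,q)$. A reader interested only in graphs may keep this case in mind throughout.

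For positive integers $p$ and $q$, let $r_k(p,q)$ be the largest size of a set that can be colored with the colors $1$ and $2$ so that no $(p+1)$-subset is $1$-free and no $(q+1)$-subset is $2$-free. This number is symmetric in $p$ and $q$, it is finite by Ramsey's theorem, and $r_2(p,q)=R(p+1,q+1)-1$. Set
$$r_{ij}=r_k(a_i,a_j)\quad (i\ne j),\qquad \rho=\sum_{i<j}r_{ij}.$$
We need two standard facts about these numbers.

\begin{lemma}\label{Basic}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{Superadditive} If $1\le m\le p$ and $q\ge k-1$, then $r_k(p,q)\ge\lfloor p/m\rfloor\, r_k(m,q)$. In particular, $r_k(p,q)\ge p$.
\item\label{Close} Two splittings of the same colored set differ at no more than $2\rho$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{Superadditive} Take $\lfloor p/m\rfloor$ disjoint copies of an extremal coloring for $r_k(m,q)$, and give color $2$ to every $k$-set that meets more than one copy. A $1$-free set has at most $m$ vertices in each copy, so it has at most $p$ in all. A $2$-free set of size $q+1\ge k$ would have to lie in one copy, which is impossible. The last assertion is the case $m=1$.

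\ref{Close} Let $z$ and $z'$ be splittings and let $i\ne j$. The set $X=\{x: z(x)=i,\ z'(x)=j\}$ contains no $i$-free set of size $a_i+1$ and no $j$-free set of size $a_j+1$. This remains true if every color other than $i$ is changed to $j$. Hence $|X|\le r_{ij}$, and we sum over the ordered pairs $(i,j)$.
\end{proof}

The following upper bound is obtained by the argument of W\"arn \cite[Section 6]{Warn}, who treated two parts. We include the proof because we need it for $t$ parts.

\begin{lemma}\label{Upper}
Every critical coloring has at most $\big(t^2(t-1)(a+1)\big)^{\rho+2}$ vertices.
\end{lemma}

\begin{proof}
Let $V$ carry a critical coloring. For each $v\in V$ choose a splitting of $V-v$, and extend it arbitrarily to a map $z_v:V\to[t]$. Every map $V\to[t]$ has a violation, and every violation of $z_v$ contains $v$. The \emph{distance} of two maps is the number of vertices at which they differ. By Lemma \ref{Basic}\ref{Close}, any two of the maps $z_v$ are at distance at most $2\rho+2$.

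Put $w=(t-1)(a+1)\ge 2$. We claim that, for any $y:V\to[t]$ and any integer $s\ge0$, the number of vertices $v$ with $z_v$ at distance at most $s$ from $y$ is at most
$$(a+1)(1+w+\cdots+w^s)\le 2(a+1)w^s.$$
Fix a violation $C$ of $y$; it has at most $a+1$ vertices. If $v\notin C$, then $C$ is not a violation of $z_v$, so $z_v$ differs from $y$ somewhere on $C$. This settles the case $s=0$. For $s>0$ it shows that such a $z_v$ is within distance $s-1$ of one of the at most $w$ maps obtained from $y$ by changing a single value on $C$. The claim follows by induction.

Now choose $z_u$ and $z_{u'}$ at the largest possible distance $d\le 2\rho+2$, and let $D$ be the set on which they differ. Each $z_v$ differs from one of these two maps at $d/2$ or more vertices of $D$, and therefore at no more than $d/2$ vertices outside $D$. Since $z_u$ and $z_{u'}$ agree outside $D$, the map $z_v$ is within distance $\rho+1$ of one of the $t^d$ maps that agree with $z_u$ outside $D$. By the claim,
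$$|V|\le t^{2\rho+2}\cdot 2(a+1)w^{\rho+1}\le (t^2w)^{\rho+2}.\qedhere$$
\end{proof}

\section{Padding}
\label{Padding}

A splitting is restricted only by $i$-free sets of size exactly $a_i+1$. In this section we show how to make smaller $i$-free sets act in the same way.

\begin{definition}
A \emph{constraint} on a colored set $U$ is a pair $(S,i)$, where $S$ is a nonempty $i$-free subset of $U$ with $|S|\le a_i+1$. A map $z$ from a subset of $U$ to $[t]$ \emph{obeys} $(S,i)$ unless $z$ is defined and equal to $i$ at every vertex of $S$.
\end{definition}

\begin{lemma}\label{PaddingLemma}
Let $\cC$ be a family of constraints on a colored set $U$. The coloring of $U$ can be extended to $U\cup N$, for some finite set $N$ of new vertices, so that
\begin{enumerate}[label=(\alph*)]
\item\label{Forces} the restriction to $U$ of any splitting of $U\cup N$ obeys all constraints in $\cC$;
\item\label{Harmless} if $U'\subseteq U$, then every splitting of $U'$ that obeys all constraints in $\cC$ extends to a splitting of $U'\cup N$.
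\end{enumerate}
\end{lemma}

\begin{proof}
For each $c=(S,i)\in\cC$ take $a_i+1-|S|$ \emph{groups} of new vertices, each of size $1+\sum_{j\ne i}a_j$. All groups are pairwise disjoint. Let $N_c$ be the union of the groups of $c$, say that its vertices have \emph{type} $i$, and let $N=\bigcup_c N_c$.

A $k$-set is \emph{special for $c=(S,i)$} if it meets $N_c$, lies in $S\cup N_c$, and has at most one vertex in each group. A $k$-set is special for at most one constraint. Color the $k$-sets that meet $N$ as follows. A set that is special for $(S,i)$ receives any color other than $i$. A set that is not special, and whose new vertices all have the same type $i$, receives color $i$. The remaining sets are colored arbitrarily.

\ref{Forces} Let $z$ be a splitting of $U\cup N$, and suppose that $z$ equals $i$ on $S$ for some $c=(S,i)\in\cC$. All $k$-subsets of a group of $c$ have color $i$. The group is therefore $j$-free for every $j\ne i$, and $z$ takes the value $j$ on at most $a_j$ of its vertices. Hence each group of $c$ has a vertex of value $i$. Add one such vertex from each group to $S$. The resulting set has $a_i+1$ vertices, and each of its $k$-subsets lies in $S$ or is special for $c$. So it is a violation of $z$, a contradiction.

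\ref{Harmless} Extend the given splitting $z$ by mapping every new vertex to its type. Suppose that $T\subseteq z^{-1}(i)$ is a violation of the extended map. Then $T$ contains a vertex $x\in N_c$, for some $c=(S,i)\in\cC$. All new vertices of $T$ have type $i$ and $T$ is $i$-free, so every $k$-subset of $T$ that meets $N$ is special.

Since $|T|\ge k\ge 2$, any two vertices of $T$ lie in a common $k$-subset of $T$. Applying this to $x$ and another vertex shows that $T\subseteq S\cup N_c$. Applying it to two new vertices shows that they are in different groups. Thus $|T\cap N_c|\le a_i+1-|S|$, which forces $S\subseteq T$. This is impossible, because $z$ obeys $c$.
\end{proof}

\section{A tree of forced moves}
\label{Tree}

W\"arn \cite[Section 6]{Warn} showed that his lemma is nearly sharp for arbitrary Boolean functions, using the indicator functions of the paths from the root of a tree. We use the same pattern. The difficulty is to realize it by the splittings of a coloring.

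For each pair of distinct colors $i,j$ fix a set $L_{ij}=L_{ji}$ of $r_{ij}$ \emph{letters}, and color it with the colors $i$ and $j$ so that no $(a_i+1)$-subset is $i$-free and no $(a_j+1)$-subset is $j$-free. We call these sets \emph{alphabets}, and we take them to be pairwise disjoint. Suppose that each letter $h\in L_{ij}$ has been given a \emph{home color} $\eta(h)$ and an \emph{away color} $\theta(h)$, where $\{\eta(h),\theta(h)\}=\{i,j\}$. The choice of these colors is made in Section \ref{Euler}.

A \emph{word} is a nonempty sequence of distinct letters. Let $\cW$ be a nonempty set of words that have the same first letter, none of which is a prefix of another. The set $U$ of all nonempty prefixes of these words is a rooted tree, in which the children of $u$ are the members of $U$ that extend $u$ by one letter. Its leaves are the words in $\cW$. The \emph{label} of $u\in U$ is its last letter, and $\eta(u)$ and $\theta(u)$ denote the home and away colors of that letter. Let $S_u$ consist of $u$ and its children.

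\begin{definition}\label{Admissible}
The set $\cW$ is \emph{admissible} if the following hold for every $u\in U$:
\begin{enumerate}[label=(A\arabic*)]
\item\label{AOne} $\eta(u')=\theta(u)$ for every child $u'$ of $u$;
\item\label{ATwo} if $u$ has at least two children, then the labels of the vertices in $S_u$ lie in one alphabet and form a $\theta(u)$-free subset of it.
\end{enumerate}
\end{definition}

For each leaf $v\in\cW$ define a map $z_v:U-v\to[t]$ by
$$z_v(u)=\begin{cases}\theta(u)&\text{if $u$ is a proper prefix of $v$,}\\ \eta(u)&\text{otherwise.}\end{cases}$$
We now color $U$ so that all of these maps are splittings.

\begin{lemma}\label{TreeColoring}
If $\cW$ is admissible, then $U$ has a coloring such that
\begin{enumerate}[label=(\alph*)]
\item\label{ZSplits} $z_v$ is a splitting of $U-v$ for every $v\in\cW$;
\item\label{StarsFree} $(S_u,\theta(u))$ is a constraint for every $u\in U$.
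\end{enumerate}
Moreover, the colors of those $k$-subsets of $\cW$ that contain two leaves with different home colors may be prescribed arbitrarily.
\end{lemma}

\begin{proof}
First color each $k$-subset $e$ of $U$ according to its labels.
\begin{enumerate}[label=(R\arabic*)]
\item\label{ROne} If the labels are distinct and lie in one alphabet, then $e$ receives the color of its set of labels.
\item\label{RTwo} If the labels lie in one alphabet and are not distinct, choose a letter $h$ that labels at least two vertices of $e$, and give $e$ the color $\eta(h)$.
\item\label{RThree} If the labels meet several alphabets, then at most one color belongs to the index pairs of all of them. Give $e$ this color if it exists, and any color otherwise.
\end{enumerate}
For graphs, \ref{RTwo} turns the copies of a letter into a clique or an independent set according to their home color, as in the split blow-ups of \cite{BG}.

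We verify \ref{ZSplits} for this coloring. Let $T\subseteq z_v^{-1}(i)$ have $a_i+1\ge k$ vertices; we must find a $k$-subset of $T$ with color $i$. Each label occurring in $T$ lies in an alphabet of the form $L_{ij}$. If two of these labels lie in different alphabets, then a $k$-subset of $T$ containing the two vertices has color $i$ by \ref{RThree}. So assume that all labels lie in one alphabet $L_{ij}$.

Suppose that two vertices of $T$ have the same label $h$. The letters of $v$ are distinct, so one of the two is not a prefix of $v$, and therefore $\eta(h)=i$. This holds for every letter that is repeated in $T$. By \ref{RTwo}, a $k$-subset of $T$ containing the two vertices has color $i$. Finally, if the labels are distinct, then they form a subset of $L_{ij}$ of size $a_i+1$. Such a subset is not $i$-free, and by \ref{ROne} neither is $T$.

Call a $k$-set \emph{idle} if no $z_v$ is defined and constant on it. Changing the colors of idle sets does not affect \ref{ZSplits}. We recolor two kinds of sets.

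The first kind consists of the $k$-subsets of $\cW$ that contain two leaves with different home colors. They are idle, because $z_v$ maps every leaf other than $v$ to its home color. Give them their prescribed colors.

The second kind occurs only for $k=2$, and consists of the pairs $\{u,u'\}$ in which $u'$ is the only child of $u$. To see that such a pair is idle, assume that $z_v$ is defined on it. Then $u$ and $u'$ are either both proper prefixes of $v$ or both not. By \ref{AOne} we have $\theta(u)=\eta(u')\ne\theta(u')$ and $\eta(u)\ne\theta(u)=\eta(u')$, so $z_v(u)\ne z_v(u')$ in either case. Give the pair a color other than $\theta(u)$. Since $u$ is not a leaf, no set is of both kinds.

It remains to check \ref{StarsFree}. If $u$ has at most one child, then $|S_u|\le 2\le a_{\theta(u)}+1$. In this case $S_u$ is $\theta(u)$-free, because it either has fewer than $k$ vertices or is a pair of the second kind.

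Suppose that $u$ has at least two children. Then $S_u$ contains no set of the second kind. It contains none of the first kind either, since $u$ is not a leaf and its children have the same home color. The labels in $S_u$ are distinct, so by \ref{ATwo} and \ref{ROne} the set $S_u$ is $\theta(u)$-free. Its labels form a $\theta(u)$-free subset of an alphabet that has $\theta(u)$ as an index, whence $|S_u|\le a_{\theta(u)}$.
\end{proof}

Padding this coloring produces a critical coloring that retains all the leaves.

\begin{lemma}\label{LeavesSurvive}
If $\cW$ is admissible, then there is a critical coloring whose vertex set contains $\cW$. The colors of those $k$-subsets of $\cW$ that contain two leaves with different home colors may be prescribed arbitrarily.
\end{lemma}

\begin{proof}
Color $U$ as in Lemma \ref{TreeColoring}, and let $u_0$ be the root. Apply Lemma \ref{PaddingLemma} to the following constraints:
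\begin{enumerate}[label=(C\arabic*)]
\item\label{COne} $(\{u\},i)$, for all $u\in U$ and $i\notin\{\eta(u),\theta(u)\}$;
\item\label{CTwo} $(\{u_0\},\eta(u_0))$;
\item\label{CThree} $(S_u,\theta(u))$, for all $u\in U$.
\end{enumerate}
Let $V=U\cup N$ be the resulting colored set.

Suppose that $V$ has a splitting $z$. It obeys all the constraints, by Lemma \ref{PaddingLemma}\ref{Forces}. From \ref{COne} and \ref{CTwo} we get $z(u_0)=\theta(u_0)$. Choose a longest $u\in U$ with $z(u)=\theta(u)$. By \ref{COne} and \ref{AOne}, every child $u'$ of $u$ satisfies $z(u')=\eta(u')=\theta(u)$. So $z$ equals $\theta(u)$ on all of $S_u$, contrary to \ref{CThree}. Thus $V$ has no splitting.

Now let $v\in\cW$. The splitting $z_v$ clearly obeys \ref{COne} and \ref{CTwo}. Consider a constraint $(S_u,\theta(u))$ with $v\notin S_u$. If $u$ is not a prefix of $v$, then $z_v(u)\ne\theta(u)$. Otherwise some child $u'$ of $u$ is a proper prefix of $v$, and $z_v(u')=\theta(u')\ne\theta(u)$. Hence $z_v$ obeys \ref{CThree} as well, and $V-v$ has a splitting by Lemma \ref{PaddingLemma}\ref{Harmless}.

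Take a minimal subset of $V$ that has no splitting. Its coloring is critical, and by the last paragraph it contains every $v\in\cW$.
\end{proof}

\section{Rows and columns}
\label{Rows}

Our task is now to find a large admissible set of words. The words should use nearly all the letters, and their tree should branch widely at nearly every step. By \ref{ATwo}, this requires large free sets in every large part of an alphabet. These exist because the alphabet is extremal.

\begin{lemma}\label{Partition}
Let $i\ne j$ and $n=\lfloor r_{ij}/2\rfloor\ge1$, and let $H\subseteq L_{ij}$ have $2n$ letters. Then $H$ has a partition into nonempty sets of even sizes $2d_1,\ldots,2d_s$, each of which is $i$-free or has exactly two elements, such that
$$\prod_{\ell=1}^s (d_\ell-1)!\ \ge\ \left(\frac{a_i}{100}\right)^{n}.$$
\end{lemma}

\begin{proof}
We choose the parts one at a time. Let $X$ be the set of letters of $H$ that are uncovered before step $\ell$, and write $|X|=2n_\ell>0$. Let $m$ be the largest size of an $i$-free subset of $X$; then $1\le m\le a_i$. By Lemma \ref{Basic}\ref{Superadditive} and the inequality $r_{ij}\le 3n$,
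$$2n_\ell\le r_k(m,a_j)\le\frac{r_{ij}}{\lfloor a_i/m\rfloor}\le\frac{2m\,r_{ij}}{a_i}\le\frac{6mn}{a_i}.$$
If $m\ge2$, let the next part be an $i$-free subset of $X$ of size $2\lfloor m/2\rfloor$. If $m=1$, let it be any two letters of $X$. In both cases the part has size $2d_\ell$, where
$$d_\ell\ge\frac m3\ge\frac{a_i\,n_\ell}{9n}.$$

Every positive integer $d$ satisfies $d!\ge(d/e)^d$ and $d^{1/d}\le e^{1/e}<4/e$, so $(d-1)!\ge (d/4)^d$. Also $n_1=n$ and $n_\ell=d_\ell+\cdots+d_s$, which gives $\prod_\ell n_\ell^{d_\ell}\ge n!$. Consequently
$$\prod_{\ell=1}^s(d_\ell-1)!\ \ge\ \prod_{\ell=1}^s\left(\frac{a_i\,n_\ell}{36n}\right)^{d_\ell}\ge\left(\frac{a_i}{36n}\right)^n n!\ \ge\ \left(\frac{a_i}{36e}\right)^n,$$
and $36e<100$.
\end{proof}

The parts of such a partition of $H$ will be called \emph{rows}. Applying Lemma \ref{Partition} to the same set $H$ with $i$ and $j$ interchanged gives a second partition, whose parts will be called \emph{columns}. Thus a row with more than two letters is $i$-free, and a column with more than two letters is $j$-free.

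\section{Euler tours}
\label{Euler}

The words will be counted with the BEST theorem, due to van Aardenne-Ehrenfest and de Bruijn \cite{AB} and, in a special case, to Tutte and Smith \cite{TS}. Parallel arcs are allowed and are regarded as distinct.

\begin{theorem}[BEST theorem]\label{BEST}
Let $D$ be a connected digraph in which every vertex $x$ has in-degree and out-degree both equal to $d(x)\ge1$, and let $h$ be an arc of $D$. The number of Euler tours of $D$ that begin with $h$ is
$$\tau\prod_{x}(d(x)-1)!,$$
where $\tau\ge1$ is the number of spanning trees of $D$ directed toward the tail of $h$.
\end{theorem}

\begin{lemma}\label{ManyWords}
Let $i<j$ and $n=\lfloor r_{ij}/2\rfloor\ge1$. The home and away colors on $L_{ij}$ can be chosen so that there is an admissible set $\cW_{ij}$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item\label{SameLetters} all words in $\cW_{ij}$ are orderings of the same $2n$ letters of $L_{ij}$;
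\item\label{Ends} in every word, the first letter has home color $i$ and the last letter has away color $i$;
\item\label{Count} $|\cW_{ij}|\ge\left(a_ia_j/10^4\right)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $H\subseteq L_{ij}$ with $|H|=2n$, and partition it into rows and into columns as in Section \ref{Rows}. Form the bipartite multigraph that has the rows on one side and the columns on the other, and in which each letter of $H$ is an edge joining its row to its column. All degrees are even, so the edges can be oriented to make the in-degree of every vertex equal to its out-degree. Call the resulting digraph $D$.

Assign color $i$ to the rows and color $j$ to the columns. For $h\in H$, let $\eta(h)$ be the color of the tail of $h$ and let $\theta(h)$ be the color of its head. If $L_{ij}$ has a letter outside $H$, choose its home color arbitrarily.

Let $D_1,\ldots,D_b$ be the components of $D$. In each $D_\ell$ fix an arc $h_\ell$ whose tail is a row. Let $\cW_{ij}$ consist of all concatenations $E_1E_2\cdots E_b$, where $E_\ell$ is the sequence of arcs of an Euler tour of $D_\ell$ that begins with $h_\ell$. These words have the same length and the same first letter. Property \ref{SameLetters} is immediate, and \ref{Ends} holds because each tour begins and ends at a row. A row or column with $2d$ letters has out-degree $d$, so \ref{Count} follows from Theorem \ref{BEST} and two applications of Lemma \ref{Partition}.

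To check admissibility, let $u$ be a nonempty proper prefix of a word in $\cW_{ij}$, and let $h$ be its label. Suppose first that $u=E_1\cdots E_\ell$ for some $\ell<b$. Then $u$ has exactly one child, its label is $h_{\ell+1}$, and $\eta(h_{\ell+1})=i=\theta(h)$.

Otherwise $u$ ends in the middle of a tour, and the labels of its children are arcs leaving the head $x$ of $h$. Their home color is the color of $x$, which is $\theta(h)$; this is \ref{AOne}. All these labels belong to the row or column $x$, and so does $h$. If $u$ has at least two children, then $x$ has more than two letters, and hence it is $\theta(h)$-free. This is \ref{ATwo}.
\end{proof}

Two simple operations allow us to combine the sets $\cW_{ij}$. To \emph{shorten} a word is to delete its last letter.

\begin{lemma}\label{Operations}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item\label{Shorten} Shortening any selection of the words in $\cW_{ij}$ yields an admissible set of the same size. The last letter of a shortened word has home color $i$ and away color $j$.
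\item\label{Concatenate} Let $\cW$ and $\cW'$ be admissible sets with no letter in common. Suppose that the away color of the last letter of every word in $\cW$ equals the home color of the first letter of the words in $\cW'$. Then $\{vv':v\in\cW,\ v'\in\cW'\}$ is an admissible set of $|\cW|\,|\cW'|$ words.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{Shorten} The words have length at least two, and by Lemma \ref{ManyWords}\ref{SameLetters} the last letter of a word is determined by the others. So every leaf is the only child of its parent. Deleting the leaf makes the parent a leaf and leaves all other sets $S_u$ unchanged. The deleted letter has home color $j$ by Lemma \ref{ManyWords}\ref{Ends}, so the preceding letter has away color $j$ by \ref{AOne}.

\ref{Concatenate} The new tree arises by attaching a copy of the tree of $\cW'$ below each leaf of the tree of $\cW$. Each former leaf acquires a single child, and the hypothesis gives \ref{AOne} for it. At every other vertex, the conditions of Definition \ref{Admissible} are inherited.
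\end{proof}

\section{Large critical colorings}
\label{Main}

We can now bound $f_k(\ba)$ from both sides.

\begin{theorem}\label{maintheorem}
For all $k\ge2$, $t\ge2$ and $a_1,\ldots,a_t\ge k-1$,
$$\prod_{i<j}\left(\frac{a_ia_j}{10^4}\right)^{\lfloor r_{ij}/2\rfloor}\ \le\ f_k(\ba)\ \le\ \big(t^2(t-1)(a+1)\big)^{\rho+2}.$$
In particular, for fixed $k$ and $t$, and $a\to\infty$,
$$\log f_k(a,\ldots,a)\sim\binom t2\, r_k(a,a)\log a.$$
\end{theorem}

\begin{proof}
The upper bound is Lemma \ref{Upper}. For the lower bound, we may assume that $a_1\ge\cdots\ge a_t$. By Lemma \ref{LeavesSurvive}, it suffices to find an admissible set whose size is at least the stated product.

Let $s$ be the number of indices $i\le t-1$ with $a_i\ge2$. If $s<i<j$, then $a_i=a_j=1$, so the corresponding factor is at most $1$ and may be ignored. If $s=0$, a single word of one letter is therefore enough. Suppose that $s\ge1$. For $i\le s$ and $j>i$ we have $r_{ij}\ge a_i\ge2$ by Lemma \ref{Basic}\ref{Superadditive}, so Lemma \ref{ManyWords} provides $\cW_{ij}$. Let $\cW_{i,i+1}^-$ be obtained by shortening all words in $\cW_{i,i+1}$.

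For each $i\le s$ concatenate the sets
$$\cW_{i,t},\ \cW_{i,t-1},\ \ldots,\ \cW_{i,i+2},\ \cW_{i,i+1}^-$$
in this order; for $i=t-1$ only the last set is present. By Lemma \ref{ManyWords}\ref{Ends} and Lemma \ref{Operations}, the result is admissible, and its words begin with a letter of home color $i$ and end with a letter of away color $i+1$. Hence the results for $i=1,\ldots,s$ can be concatenated in turn. We obtain an admissible set of $\prod_{i\le s}\prod_{j>i}|\cW_{ij}|$ words, and the lower bound follows from Lemma \ref{ManyWords}\ref{Count}.

The asymptotic formula follows from the two bounds, since $r_k(a,a)\ge a\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GraphTheorem}]
Take $k=t=2$ and $\ba=(p,q)$, so that $\rho=r_{12}=r$. Theorem \ref{maintheorem} becomes (\ref{GraphBounds}), and (a) follows because $r\ge p$. The final assertions of the theorem are consequences of (a); the finitely many pairs with small $p$ are absorbed by the constants, as $f(p,q)\ge R(3,3)-1=5$.

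For (b) write $f=f(p,q)$. There are at most $2^{f^2}$ non-isomorphic graphs on at most $f$ vertices, so the upper bound follows from (a).

For the lower bound, let $p$ be large and put $m=\lfloor|\cW_{12}|/2\rfloor$. By Lemma \ref{ManyWords}\ref{Count},
\begin{equation}\label{MBound}
\log m\ge\left(\tfrac12-o(1)\right)r\log(pq).
\end{equation}
Shorten $m$ of the words in $\cW_{12}$. By Lemma \ref{Operations}\ref{Shorten}, we obtain an admissible set with a set $X$ of $m$ leaves of home color $1$ and a set $Y$ of $m$ leaves of home color $2$. Lemma \ref{LeavesSurvive} shows that each of the $2^{m^2}$ bipartite graphs with parts $X$ and $Y$ occurs as the set of edges between $X$ and $Y$ in some critical graph containing $X\cup Y$.

The set $X\cup Y$ can be mapped into a given critical graph in at most $f^{2m}$ ways, so one isomorphism class accounts for at most $f^{2m}$ of these bipartite graphs. By (a) and (\ref{MBound}) we have $\log f=O(\log m)$. Therefore, for large $p$,
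$$g(p,q)\ge 2^{m^2}f^{-2m}\ge 2^{m^2/2},$$
and the lower bound in (b) follows from (\ref{MBound}).
\end{proof}

\end{document}
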